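\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{ques}[theorem]{Question}
\numberwithin{equation}{section}
\newenvironment{poc}{\begin{proof}[Proof of claim]}{\end{proof}}

\title{Asymptotics of the generalized Singleton bound\\ at integer exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that a $q$-ary code of length $n=k+(L+1)b$ is list-decodable from $Lb$ errors with lists of size $L\ge2$. The generalized Singleton bound limits its size to $Lq^k$, while Reed--Solomon codes give $q^k$. Goldberg, Shangguan, and Tamo narrowed this gap and asked to close it.

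We close the gap asymptotically as $q\to\infty$, for all $k\ge1$ and $b\ge L-1$. The maximum size is $(\lambda+o(1))q^k$, where $\lambda$ is a rational number given by a finite linear program. We evaluate $\lambda$ when $L=2$, when $k/n\le1/L^2$, and when a Steiner system $S(Lb,(L+1)b,n)$ exists. We always have $\lambda>1$, so linear codes are never asymptotically optimal. For average-radius list decoding with $n-k\ge4L$, we show that the coefficient is
\[
\frac{2\binom nk}{2\binom nk-L+1}.
\]
The construction adapts the sharing of dangerous sets that Chao, Huang, and Liu used for the Brown--Erd\H{o}s--S\'os problem.
\end{abstract}

\section{Introduction}

How large can a code $C\subseteq[q]^n$ be if no Hamming ball of radius $\tau$ contains more than $L$ of its words? Such a code is called \emph{$(\tau,L)$-list-decodable}, a notion that goes back to Elias~\cite{Elias} and Wozencraft~\cite{Woz}. Let $M_q(n,\tau,L)$ be its maximum size. Shangguan and Tamo~\cite{ST} proved the \emph{generalized Singleton bound}
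\[
M_q(n,\tau,L)\le Lq^{\,n-\lfloor(L+1)\tau/L\rfloor}
\qquad\text{for }\tau\le\frac{Ln}{L+1}.
\]

The exponent needs no rounding exactly when $L$ divides $\tau$. We study this case, and write
\[
\tau=Lb,\qquad n=k+(L+1)b,
\]
where $L\ge2$ and $k,b\ge1$ are fixed and $q$ is large. A list-decodable linear code then has at most $q^k$ words. Suitable Reed--Solomon codes have exactly $q^k$, as was shown for $L\in\{2,3\}$ in~\cite{ST} and for every $L$ by Brakensiek, Gopi, and Makam~\cite{BGM}. For unrestricted codes this leaves a gap between $q^k$ and $Lq^k$.

Goldberg, Shangguan, and Tamo~\cite[Section~1.1]{GST} posed the problem of narrowing and closing this gap. For $b\ge L$ and large $q$, the proof of their main upper bound gives
\begin{equation}\label{eq:GST}
M_q(n,Lb,L)\le\left(1-\frac{L-1}{2(n-k+1)}\right)^{-1}q^k;
\end{equation}
see Roth~\cite{Roth} for related bounds. The coefficient in~\eqref{eq:GST} approaches $1$ as $b$ grows, but it exceeds $1$ for every choice of the parameters. They also separated nonlinear from linear codes when $L\nmid\tau$, where the two have different exponents. To our knowledge, $q^k$ and~\eqref{eq:GST} have remained the best general bounds for $L\mid\tau$. They leave open both the existence and the value of
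\[
\lambda(k,b,L):=\lim_{q\to\infty}\frac{M_q\bigl(k+(L+1)b,\,Lb,\,L\bigr)}{q^k}.
\]

We determine this limit throughout the range of~\eqref{eq:GST}, and also for $b=L-1$. As usual, $A(n,d,k)$ is the maximum number of $k$-subsets of $[n]$ whose pairwise symmetric differences have size at least $d$. A Steiner system $S(t,r,n)$ is a family of $r$-subsets of $[n]$ that covers every $t$-set exactly once.

\begin{theorem}\label{thm:main}
Let $L\ge2$, $k\ge1$, $b\ge L-1$, and $n=k+(L+1)b$. Then $\lambda=\lambda(k,b,L)$ exists, and $1/\lambda$ is the optimum of an explicit finite linear program with rational coefficients. Moreover,
\[
1-\frac1\lambda=
\begin{cases}
\dfrac{A(n,2b+2,k)}{2\binom nk},&\text{if $L=2$},\\[3ex]
\dfrac{L-1}{2\binom nk},&\text{if $n\ge L^2k$},\\[3ex]
\dfrac{L-1}{L\binom{k+b}{b}},&\text{if an $S(Lb,(L+1)b,n)$ exists}.
\end{cases}
\]
\end{theorem}

For $L=2$ there is no restriction on $k$ or $b$. For instance, $M_q(7,2,2)=(10/9+o(1))q^4$. By Keevash's theorem~\cite{Kee}, the third case occurs for infinitely many $k$, whatever $L$ and $b$ are. The following bounds apply at every rate, and the first needs no assumption on $b$.

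\begin{theorem}\label{thm:bounds}
Let $L\ge2$, $k,b\ge1$, and $n=k+(L+1)b$. Then
\[
\liminf_{q\to\infty}\frac{M_q(n,Lb,L)}{q^k}\ge
\left(1-\frac{L-1}{\binom nk}\max\left\{\frac12,\frac{A(n,2b+2,k)}{L}\right\}\right)^{-1}>1 .
\]
If $b\ge L-1$, then $\lambda(k,b,L)\le\Bigl(1-\frac{L-1}{L\binom{k+b}{b}}\Bigr)^{-1}$.
\end{theorem}

Thus nonlinear codes beat all linear codes by a constant factor, even though the exponents agree. The factor is small for long codes. If $L$ and the rate $k/n$ are fixed, then $\lambda-1$ is exponentially small in $n$, whereas~\eqref{eq:GST} gives only $O(1/n)$.

\subsection{An application to average-radius list decoding}

Average-radius list decoding is the stronger requirement that any $L+1$ codewords have average distance more than $\tau$ from every word~\cite{GN,Roth}. Here $\tau$ need not be an integer, and the radius that corresponds to the exponent $k$ is $L(n-k)/(L+1)$. Accordingly, let $\overline M_q(n,k,L)$ be the maximum size of a code $C\subseteq[q]^n$ such that
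\[
\sum_{i=0}^{L}d(x_i,y)>L(n-k)
\]
for all distinct $x_0,\dots,x_L\in C$ and all $y\in[q]^n$, where $d$ is the Hamming distance. Generic Reed--Solomon codes of dimension $k$ have this property~\cite{BGM}. For this problem our method gives one formula at all rates.

\begin{theorem}\label{thm:average}
For all $L\ge2$, $k\ge1$, and $n\ge k+4L$, we have
\[
\lim_{q\to\infty}\frac{\overline M_q(n,k,L)}{q^k}=\left(1-\frac{L-1}{2\binom nk}\right)^{-1}.
\]
\end{theorem}

\subsection{Proof strategy}

There are $\binom nkq^k$ possible subwords of size $k$, and a codeword contains $\binom nk$ of them. A code can therefore exceed $q^k$ only if some of these subwords are used repeatedly. We record the repetitions in a labelled graph, called a \emph{pattern}, and show that $\lambda$ is the best ratio attained by a pattern without certain trees.

\paragraph{Lower bounds: sharing dangerous subwords.}
We turn a pattern into a finite code, the \emph{seed}, and pack copies of the seed into $[q]^n$.

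\medskip
\noindent\emph{A small example.}
Take $L=k=b=2$ and $n=8$. Two words $x,x'$ that agree exactly in coordinates $1,2$ contain $55$ subwords of size two, which suggests the coefficient $56/55$. However, suppose that a third word agrees with $x$ in coordinate $3$ and with $x'$ in coordinate $4$. Then all three lie in a ball of radius $4$. There are $30$ such \emph{dangerous} subwords. Setting them aside separately for each pair would lower the coefficient to $56/85$.

\medskip
\noindent\emph{Sharing in a fixed role.}
Chao, Huang, and Liu~\cite{CHL} met the same obstacle in the Brown--Erd\H{o}s--S\'os problem. They give each dangerous set of the seed its own sparse random hypergraph, and require every copy to map the set into that hypergraph. The reserved sets then cost almost nothing, and a parity argument controls the overlaps that this creates. A special case of such sharing appears in the work of Glock~\cite{Glock}.

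We use their device with a different reason for the overlaps to be harmless. Two copies that share a dangerous subword use it in the same role, so a configuration in their union can be folded back into a single seed. The centre of a ball has only one letter in each coordinate, and this makes the folded configuration impossible; see Lemma~\ref{lem:fold}. The packing comes from the conflict-free matching method~\cite{DP,GJKKL}. Our choice of conflicts follows~\cite{GJKKLP}. The combination with a random coloring follows Liu, Shangguan, and Zhang~\cite{LSZ}, who build on Frankl and F\"uredi~\cite{FF}.

\paragraph{Upper bounds: paying for dense configurations with holes.}
A forbidden tree in the pattern of a code contradicts list-decodability, unless it visits some word twice. In that case the code contains a small configuration that is too dense. Like~\cite{CHL}, we start with a cleanup and then count uncovered sets alongside covered ones. Our cleanup does not remove all dense configurations. Instead, we show that they force many \emph{holes}, which are subwords lying in no codeword. There are enough holes to pay for cutting these configurations out of the pattern. The local averaging in this step is in the spirit of Gishboliner and Solymosi~\cite{GS}.

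\medskip
\noindent\textbf{Notation.}
Throughout, $n>k\ge1$ and $L\ge2$ are fixed. We identify a word $x$ with its set of \emph{letters} $(j,x_j)$, $j\in[n]$. A \emph{partial word} is a set of letters with at most one in each coordinate. Its \emph{support} is the set of these coordinates. A \emph{$k$-word} is a partial word of size $k$. For a set $F$ of words, $V(F)$ is their union and $\partial_kF$ is the set of $k$-words contained in a member of $F$. We write $\rho+v$ for $\rho\cup\{v\}$.

\medskip
\noindent\textbf{Organization of the paper.}
Section~\ref{sec:upper} passes from codes to patterns, and Section~\ref{sec:lower} passes back. Section~\ref{sec:values} studies the extremal problem for patterns and completes the proofs of Theorems~\ref{thm:main} and~\ref{thm:bounds}. Theorem~\ref{thm:average} is proved in Section~\ref{sec:average}, and Section~\ref{sec:conclusion} describes what remains open.

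\section{The upper bound}\label{sec:upper}

We first express both decoding conditions through a truncated form of the weight used in~\cite{ST}.

\begin{definition}
Let $k\le a\le n$. For a nonempty set $F$ of words and a partial word $Y$, put
\[
w_a(F,Y)=\sum_{x\in F}\min\{|x\cap Y|,a\}-|Y\cap V(F)|,
\]
and write $w=w_n$. The pair $(F,Y)$ is an \emph{$a$-obstruction} if $|F|=L+1$ and $w_a(F,Y)\ge Lk$.
\end{definition}

Replacing $Y$ by $Y\cap V(F)$ does not change the weight.

\begin{fact}\label{fact:obstruction}
If $n=k+(L+1)b$, then a code is $(Lb,L)$-list-decodable if and only if it has no $(k+b)$-obstruction. For any $n>k$, a code satisfies the condition defining $\overline M_q(n,k,L)$ if and only if it has no $n$-obstruction.
\end{fact}

\begin{proof}
Let $a=k+b=n-Lb$. If the $L+1$ words of $F$ lie within distance $Lb$ of $y$, then $w_a(F,y)\ge(L+1)a-n=Lk$. Conversely, an $a$-obstruction with $Y\subseteq V(F)$ satisfies
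\[
\sum_{x\in F}\max\{a-|x\cap Y|,0\}\le(L+1)a-Lk-|Y|=n-|Y|.
\]
So we can fill the unused coordinates of $Y$ to obtain a word that shares at least $a$ letters with each $x\in F$.

The average-radius condition fails for $F$ and $y$ exactly when $\sum_{x\in F}|x\cap y|\ge n+Lk$. This implies $w(F,y)\ge Lk$. Conversely, given an $n$-obstruction with $Y\subseteq V(F)$, we obtain such a $y$ by completing $Y$ with letters from one word of $F$.
\end{proof}

\begin{definition}[Pattern]
A \emph{pattern} $\Gamma$ is a finite nonempty set $X$ of \emph{points}, together with a partition of $X$ for every $S\in\binom{[n]}k$. The parts of this partition are the \emph{junctions} with \emph{label} $S$, and $J_S(x)$ denotes the one containing $x$. We identify $\Gamma$ with the incidence graph between its points and its labelled junctions, and give each edge the label of its junction. The \emph{ratio} of $\Gamma$ is
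\[
\gamma(\Gamma)=\frac{\binom nk|X|}{\text{number of junctions}}.
\]
\end{definition}

Counting each junction through its points gives
\begin{equation}\label{eq:saving}
1-\frac1{\gamma(\Gamma)}=\frac1{\binom nk|X|}\sum_{x\in X}\sum_{S}\left(1-\frac1{|J_S(x)|}\right).
\end{equation}

\begin{definition}[Admissible pattern]
A \emph{tree in $\Gamma$} is a finite tree $T$ with a homomorphism to $\Gamma$ that is injective on the neighborhood of each node and maps all nodes of degree at most one to points. Its nodes are called \emph{point nodes} and \emph{junction nodes} according to their images. The image of a point node $p$ is denoted by $x_p$.

The \emph{order} of $T$ is its number of point nodes. Let $S_p$ be the union of the labels of the junction nodes adjacent to $p$. The \emph{width} of $T$ is $\max_p|S_p|$. We call $T$ \emph{coherent} if, whenever a coordinate lies in the labels of two junction nodes, it lies in the label of every junction node between them.

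The pattern $\Gamma$ is \emph{$a$-admissible} if it has no coherent tree of order $L+1$ and width at most $a$. Let $\gamma_a$ be the supremum of $\gamma(\Gamma)$ over all $a$-admissible patterns.
\end{definition}

Different nodes of a tree may have the same image. Every junction of an admissible pattern has at most $L$ points, so $1\le\gamma_a\le L$. The aim of this section is the following.

\begin{theorem}\label{thm:upper}
If $k\ge2$, $b\ge L-1$, and $n=k+(L+1)b$, then $M_q(n,Lb,L)\le\gamma_{k+b}\,q^k+O(q^{k-1})$.
\end{theorem}

\subsection{Counting holes}\label{subsec:holes}

In this subsection, $C\subseteq[q]^n$ has no $a$-obstruction, $q$ is large, and
\begin{equation}\label{eq:standing}
a\ge k+L-1,\qquad n-k+1\ge4(L-1).
\end{equation}
For a partial word $P$, let $\deg P$ be the number of codewords containing $P$. While some $(k-1)$-word has degree between $1$ and $L$, delete all codewords containing it. Each $(k-1)$-word is treated at most once, so we lose $O(q^{k-1})$ codewords. From now on we assume that $C$ is nonempty and
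\begin{equation}\label{eq:clean}
\deg\rho\ge L+1\qquad\text{for all }\rho\in\partial_{k-1}C.
\end{equation}

The next lemma is essentially the argument for~\eqref{eq:GST} in~\cite{GST}. Put $\theta=8/7$.

\begin{lemma}\label{lem:link}
If $z\in C$ and $\rho\subseteq z$ has size $k-1$, then
\begin{equation}\label{eq:star}
\sum_{v\in z\setminus\rho}\bigl(\deg(\rho+v)-1\bigr)\le L-1
\end{equation}
and
\begin{equation}\label{eq:link}
\deg\rho\le\left(1-\frac{L-1}{2(n-k+1)}\right)^{-1}q\le\theta q.
\end{equation}
\end{lemma}

\begin{proof}
If~\eqref{eq:star} fails, choose $L$ distinct pairs $(x,v)$ with $v\in z\setminus\rho$, $x\in C\setminus\{z\}$, and $\rho+v\subseteq x$. By~\eqref{eq:clean}, there is a set $F$ of $L+1$ codewords containing $\rho$ that includes $z$ and all chosen words. Let $Y$ consist of $\rho$ and the chosen letters. Since $|Y|\le k-1+L\le a$, we get $w_a(F,Y)\ge L(k-1)+L=Lk$, a contradiction.

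Every positive integer $t$ satisfies $1-1/t\le(t-1)/2$. Hence
\[
(n-k+1)q\ge\sum_{x\in C:\,\rho\subseteq x}\ \sum_{v\in x\setminus\rho}\frac1{\deg(\rho+v)}
\ge\left(n-k+1-\frac{L-1}2\right)\deg\rho .
\]
Together with~\eqref{eq:standing}, this gives~\eqref{eq:link}.
\end{proof}

A \emph{hole} is a $k$-word over $[q]$ that is not in $\partial_kC$. A \emph{flag} is a pair $(z,Q)$ with $z\in C$ and $Q\in\binom zk$.

\begin{definition}[Defective flag]\label{def:defective}
A flag $(z,Q)$ is \emph{defective} if $\deg Q\ge2$ and there are a set $F\subseteq C$ of $m\le L$ words and a partial word $Y$ such that $z\in F$, $Q\subseteq Y\subseteq V(F)$, and
\[
w_a(F,Y)\ge k(m-1)+1,\qquad n-|Y|>\theta(3L-m-3).
\]
\end{definition}

\begin{lemma}\label{lem:holes}
If $k\ge2$, then there are at least as many holes as defective flags.
\end{lemma}

\begin{proof}
Let $u(\rho)$ be the number of holes containing a $(k-1)$-word $\rho$. Fix a defective flag $(z,Q)$, take $F,Y,m$ as in the definition, and put $s=L-m$. If $s=0$, then~\eqref{eq:clean} lets us add to $F$ a word containing $k-1$ letters of $Q$, which produces an $a$-obstruction. Thus $s\ge1$.

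Let $\rho,\rho'$ be distinct $(k-1)$-subsets of $Q$. Let $E$ consist of $F$ and all codewords containing $Q$. By~\eqref{eq:star}, $|E|\le2L$. Call a letter $v$ \emph{common} if its coordinate is outside the support of $Y$, it is not in $V(E)$, and both $\rho+v$ and $\rho'+v$ belong to $\partial_kC$.

\begin{claim}
A codeword containing $\rho$ has at most $s-1$ common letters.
\end{claim}

\begin{poc}
Suppose that $x\supseteq\rho$ has common letters $v_1,\dots,v_s$. Then $x\notin E$, so $x$ does not contain $\rho'$. For each $i$, choose a codeword $x_i\supseteq\rho'+v_i$. These words lie outside $F$, though they need not be distinct. By~\eqref{eq:clean}, they belong to a set $F'\subseteq C\setminus F$ of exactly $s$ words containing $\rho'$. Note that $x\notin F'$.

Add $x$ and $F'$ to $F$, and add $v_1,\dots,v_s$ to $Y$. As $k-1+s\le a$, the word $x$ contributes at least $k-1+s$ to the weight, and the words of $F'$ contribute at least $s(k-1)+s=sk$ in total. We obtain $L+1$ words of weight at least
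\[
k(m-1)+1+(k-1+s)+sk-s=Lk,
\]
a contradiction.
\end{poc}

By~\eqref{eq:link}, there are at most $(s-1)\theta q$ common letters. Since $n-|Y|>\theta(2L+s-3)$ and $q$ is large,
\[
u(\rho)+u(\rho')\ge(n-|Y|)(q-2L)-(s-1)\theta q\ge2(L-1)\theta q .
\]
Averaging over the pairs $\rho,\rho'$ gives $\sum_{\rho\in\binom Q{k-1}}u(\rho)\ge k(L-1)\theta q$.

Now sum over all defective flags. By Lemma~\ref{lem:link}, for a given $\rho$ there are at most $(L-1)\theta q$ flags $(z,Q)$ with $\rho\subseteq Q$ and $\deg Q\ge2$. So the number of defective flags is at most $\frac1k\sum_\rho u(\rho)$, which is the number of holes.
\end{proof}

Define a pattern $\Gamma_C$ with point set $C$ as follows. Let $Q\in\partial_kC$ have support $S$. The words $z\supseteq Q$ for which $(z,Q)$ is not defective, if there are any, form one junction with label $S$. Every other word containing $Q$ forms a junction with label $S$ on its own. For $k\ge2$, Lemma~\ref{lem:holes} bounds the number of junctions by $|\partial_kC|$ plus the number of holes, which is $\binom nkq^k$. Therefore
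\begin{equation}\label{eq:code-pattern}
|C|\le\gamma(\Gamma_C)\,q^k.
\end{equation}

\subsection{Proof of Theorem~\ref{thm:upper}}

Put $a=k+b$. Then~\eqref{eq:standing} holds, because $b\ge L-1$ and $n-k+1\ge L^2\ge4(L-1)$. Let $C$ be a list-decodable code satisfying~\eqref{eq:clean}. By Fact~\ref{fact:obstruction} and~\eqref{eq:code-pattern}, it suffices to show that $\Gamma_C$ is $a$-admissible.

Consider a coherent tree of order $t$ in $\Gamma_C$, and let $P_p$ be the subword of $x_p$ with support $S_p$. Root the tree at a point node, and list the point nodes by their distance from the root. By coherence, each $S_p$ after the first meets the union of the earlier sets exactly in the label of the parent of $p$. On that label, $x_p$ agrees with the word at the grandparent of $p$. Hence $\bigcup_pP_p$ is a partial word, and
\begin{equation}\label{eq:tree-weight}
\sum_p|P_p|-\Bigl|\bigcup_pP_p\Bigr|=k(t-1).
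\end{equation}

Suppose that some coherent tree has order $L+1$ and width at most $a$. If its words $x_p$ are distinct, then~\eqref{eq:tree-weight} gives an $a$-obstruction. Otherwise, take two closest point nodes with the same image. Write the words and labels on the path between them as
\[
x_0,S_1,x_1,\dots,x_{m-1},S_m,x_m=x_0 .
\]
Here $m\le L$, and $x_0,\dots,x_{m-1}$ are distinct. Injectivity on neighborhoods gives $m\ge2$ and $S_m\ne S_{m-1}$. Choose $j\in S_m\setminus S_{m-1}$. By coherence, $j\notin S_1\cup\dots\cup S_{m-1}$. The words $x_{m-1}$ and $x_0$ have the same letter $v$ in coordinate $j$.

Apply~\eqref{eq:tree-weight} to the path from $x_0$ to $x_{m-1}$, and add $v$ to the subwords at its two ends. These now have size $k+1\le a$. For $F=\{x_0,\dots,x_{m-1}\}$, the union $Y$ of the subwords satisfies $w_a(F,Y)\ge k(m-1)+1$.

Consecutive labels have a union of size at most $k+b$, so $|Y|\le k+(m-2)b+1$. Put $s=L-m$. If $s\ge1$, then $L\ge3$ and $b\ge2$. Thus in all cases
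\[
n-|Y|\ge(s+3)b-1\ge3L-4+2s>\theta(2L-3+s)=\theta(3L-m-3).
\]
It follows that the flag of $x_0$ with support $S_1$ is defective. This is impossible, since $J_{S_1}(x_0)$ also contains $x_1$. \qed

\section{The lower bound}\label{sec:lower}

The converse holds without any of the assumptions in~\eqref{eq:standing}.

\begin{theorem}\label{thm:lower}
Let $k\le a\le n$, and let $\Gamma$ be an $a$-admissible pattern. As $q\to\infty$, there are codes $C\subseteq[q]^n$ with no $a$-obstruction and $|C|\ge(\gamma(\Gamma)-o(1))q^k$.
\end{theorem}

\subsection{Constructing the seed}

Call $(F,Y)$ \emph{tight} if $w(F,Y)=k(|F|-1)$. Two distinct words $x,x'$ are \emph{$Y$-linked} if $|x\cap x'\cap Y|\ge k$. For a partition $F=F_0\cup F_1$ into nonempty sets, we have
\begin{equation}\label{eq:split}
w(F,Y)=w(F_0,Y)+w(F_1,Y)+|Y\cap V(F_0)\cap V(F_1)|.
\end{equation}

\begin{lemma}[Seed]\label{lem:seed}
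For every $a$-admissible pattern $\Gamma$, there are a finite code $W$ of length $n$ and an integer $h\ge1$ with the following properties.
\begin{enumerate}
\item[(i)] $\partial_kW$ has exactly $h$ members on each support, and $|W|=\gamma(\Gamma)h$.
\item[(ii)] $w(F,Y)\le k(|F|-1)$ for all nonempty $F\subseteq W$ and all partial words $Y$.
\item[(iii)] If $F\subseteq W$ and $(F,Y)$ is tight, then the $Y$-linked pairs form a connected graph on $F$.
\item[(iv)] $W$ has no $a$-obstruction.
\end{enumerate}
\end{lemma}

The proof uses a mod $2$ cover of a graph and its natural cuts, a tool familiar from geometric group theory; see~\cite{AGS}.

\begin{proof}
Replace $\Gamma$ by the disjoint union of its images under all permutations of $[n]$. This preserves admissibility and the ratio, and now every label has the same number of junctions.

Let $E$ be the edge set of $\Gamma$, and let $S_e$ be the label of $e\in E$. Define a graph $\widetilde\Gamma$ whose nodes are the pairs $(u,g)$, where $u$ is a node of $\Gamma$ and $g\subseteq E$. For every edge $e=uu'$ and every $g$, join $(u,g)$ to $(u',g\triangle\{e\})$ by an edge with label $S_e$. The projection to $\Gamma$ is bijective on neighborhoods, so $\widetilde\Gamma$ is a pattern. It has $2^{|E|}$ times as many points as $\Gamma$, and $2^{|E|}$ times as many junctions of each label.

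Associate a word with each point of $\widetilde\Gamma$. Its $j$th symbol is the component of the point in the spanning subgraph formed by the edges whose labels contain $j$. Let $W$ be the set of these words. Points in different components of $\widetilde\Gamma$ have no letter in common.

For $e\in E$, the \emph{wall} $e$ divides the nodes $(u,g)$ into those with $e\in g$ and those with $e\notin g$. Only edges with label $S_e$ cross it. Hence points on opposite sides can agree only in coordinates of $S_e$.

Let $(x,g)$ and $(x',g')$ be distinct points in one component. Then $g\triangle g'$ is the set of edges used an odd number of times by some walk from $x$ to $x'$ in $\Gamma$. Its set of odd-degree nodes is therefore $\{x\}\triangle\{x'\}$. In particular $g\ne g'$, so some wall separates the two points. As $k<n$, distinct points give distinct words, and we identify points with their words.

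\smallskip
\emph{Proof of} (i). Points in a junction with label $S$ agree on $S$. Conversely, suppose that distinct points $(x,g)$ and $(x',g')$ agree on a $k$-set $S$. Then all edges of the nonempty set $g\triangle g'$ have label $S$. The edges of $\Gamma$ with label $S$ form disjoint stars centered at junctions. The degree condition above thus forces $g\triangle g'=\{xJ,x'J\}$ for one junction $J$, and both points are adjacent to $(J,g\triangle\{xJ\})$. So the members of $\partial_kW$ with support $S$ correspond bijectively to the junctions of $\widetilde\Gamma$ with label $S$. This gives (i).

\smallskip
\emph{Proof of} (ii). We use induction on $|F|$; a single word has weight zero. If $F$ meets several components, it has a partition for which the last term of~\eqref{eq:split} is zero. Otherwise some wall splits $F$, and for any such wall that term is at most $k$. This proves (ii). It also shows that if $(F,Y)$ is tight, then $F$ lies in one component, and every wall that splits $F$ splits it into two tight sets.

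\smallskip
\emph{Proof of} (iii). Let a wall $e$ split the tight set $F$. Both sides are connected by induction. Choose a minimal tight subset $F'\subseteq F$ that is split by $e$. Suppose that $|F'|\ge3$. Then $F'$ has words $x,x'$ on one side of $e$ and a word $x''$ on the other. Split $F'$ by a wall separating $x$ from $x'$. The part containing $x''$ is tight and is split by $e$, contrary to minimality. Thus $F'$ is a tight pair. Its words are $Y$-linked, so the two sides are joined.

\smallskip
\emph{Proof of} (iv). Suppose that $(F,Y)$ is an $a$-obstruction. By (ii), $w_a(F,Y)=w(F,Y)=Lk$. Hence $(F,Y)$ is tight and $|x\cap Y|\le a$ for all $x\in F$. By (iii) and the proof of (i), $\widetilde\Gamma$ has a subtree $T$ with point set $F$ in which all leaves are points and the $k$-word of every junction lies in $Y$. Its width is at most $a$.

For $j\in[n]$, the edges of $T$ whose labels contain $j$ form a forest. Let it have $n_j$ points and $c_j$ components. Summing over the junctions $J$ of $T$, we have
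\[
\sum_j(n_j-c_j)=k\sum_J(\deg_TJ-1)=kL.
\]
The $n_j$ points all contain the $j$th letter of $Y$, so $kL=w(F,Y)\ge\sum_{j:\,n_j>0}(n_j-1)$. Consequently $c_j\le1$ for all $j$, and $T$ is coherent. Its projection to $\Gamma$ contradicts admissibility.
\end{proof}

Fix such a seed $W$. A $k$-word $R\subseteq V(W)$ is \emph{dangerous} if $R\notin\partial_kW$. The next lemma plays the part that parity plays in~\cite{CHL}.

\begin{lemma}[Folding]\label{lem:fold}
Let $G,G'\subseteq W$, and let $(G,U)$ and $(G',U')$ be tight, with $U\subseteq V(G)$ and $U'\subseteq V(G')$. If $U\cup U'$ is a partial word, then $U\cap U'$ is not a dangerous $k$-word.
\end{lemma}

\begin{proof}
Suppose that $R=U\cap U'$ is dangerous, and put $Y=U\cup U'$. Every $x\in W$ has $|x\cap R|\le k-1$. We therefore have
\[
|x\cap Y|\ge
\begin{cases}
|x\cap U|,&x\in G\setminus G',\\
|x\cap U'|,&x\in G'\setminus G,\\
|x\cap U|+|x\cap U'|-(k-1),&x\in G\cap G'.
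\end{cases}
\]
Since $|Y|=|U|+|U'|-k$, summing gives
\begin{align*}
w(G\cup G',Y)&\ge k(|G|-1)+k(|G'|-1)+k-(k-1)|G\cap G'|\\
&=k(|G\cup G'|-1)+|G\cap G'|.
\end{align*}
By Lemma~\ref{lem:seed}(ii), $G$ and $G'$ are disjoint and equality holds throughout. Thus $(G\cup G',Y)$ is tight, $x\cap Y\subseteq U$ for $x\in G$, and $x'\cap Y\subseteq U'$ for $x'\in G'$. By Lemma~\ref{lem:seed}(iii), some $x\in G$ and $x'\in G'$ are $Y$-linked. The letters of $Y$ that they share lie in $R$, so $R\subseteq x$, a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:lower}}

We need a special case of a theorem of Delcourt and Postle~\cite[Corollary~1.17]{DP}. The formulation is taken from~\cite[Lemma~2.3]{LSZ}, with a simpler and stronger hypothesis on conflicts of size two. See also~\cite[Theorem~1.3]{GJKKL}.

\begin{lemma}\label{lem:matching}
For all integers $r,g\ge2$ and every $\varepsilon>0$, there is $\alpha>0$ such that the following holds for all sufficiently large $D$. Let $\mathcal H$ be an $r$-uniform multi-hypergraph with maximum degree at most $D$, in which any two vertices lie in at most $D^{1-\varepsilon}$ edges. Suppose that certain matchings with between $2$ and $g$ edges are designated as \emph{conflicts}, and that
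\begin{enumerate}
\item[(a)] every edge lies in at most $D^{1-\varepsilon}$ conflicts of size $2$;
\item[(b)] for $3\le m\le g$, every edge lies in at most $\alpha D^{m-1}\log D$ conflicts of size $m$;
\item[(c)] for $2\le m'<m\le g$, any $m'$ edges lie in at most $D^{m-m'-\varepsilon}$ conflicts of size $m$.
\end{enumerate}
Then $\mathcal H$ has a matching with at least $(1-D^{-\alpha})|E(\mathcal H)|/D$ edges that contains no conflict.
\end{lemma}

Put $V=V(W)$ and $\ell=|V|>k$, and let $\mathcal B$ be the set of dangerous $k$-words. Fix a small $\delta>0$ with $p_0:=1-|\mathcal B|\delta>0$. Implicit constants below may depend on $W$, $L$, and $\delta$.

Color the $k$-words over $[q]$ independently at random. Each color $R\in\mathcal B$ has probability $\delta$, and color $0$ has probability $p_0$. An \emph{embedding} is a coordinate-preserving injection $\phi\colon V\to[n]\times[q]$. It is \emph{valid} if $\phi(Q)$ has color $0$ for every $Q\in\partial_kW$, and $\phi(R)$ has color $R$ for every $R\in\mathcal B$. This happens with probability $p=\delta^{|\mathcal B|}p_0^{|\partial_kW|}$.

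Let $\mathcal H$ be the multi-hypergraph on the $k$-words of color $0$ that has one edge $\phi(\partial_kW)$ for each valid $\phi$. We identify this edge with $\phi$. Any two vertices lie in $O(q^{\ell-k-1})$ edges.

\begin{claim}\label{claim:coloring}
There is a coloring for which $|E(\mathcal H)|=(1+o(1))pq^\ell$ and the maximum degree of $\mathcal H$ is at most some $D=(1+o(1))hpq^{\ell-k}/p_0$.
\end{claim}

\begin{poc}
Condition on a $k$-word $Q$ having color $0$. By Lemma~\ref{lem:seed}(i), its expected degree is $(1+o(1))hpq^{\ell-k}/p_0$. For $0\le i<k$, there are $O(q^{k-i})$ other $k$-words sharing exactly $i$ letters with $Q$. Recoloring one of them changes the degree by $O(q^{\ell-2k+i})$. The squares of these bounds sum to $O(q^{2(\ell-k)-1})$. By McDiarmid's inequality~\cite{McD}, a deviation of $q^{\ell-k-1/4}$ has probability $\exp(-\Omega(q^{1/2}))$, so we may take a union bound over $Q$.

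Similarly, $|E(\mathcal H)|$ has mean $(1+o(1))pq^\ell$, and each of the $O(q^k)$ random choices affects it by $O(q^{\ell-k})$. The same inequality shows that it is concentrated.
\end{poc}

Fix this coloring. If $\Phi$ is a matching of $\mathcal H$, then the codes $\phi(W)$, $\phi\in\Phi$, are pairwise disjoint. Call a matching $\Phi$ with $|\Phi|\ge2$ \emph{critical} if there are nonempty sets $F_\phi\subseteq\phi(W)$ and a partial word $Y$ such that $F=\bigcup_{\phi\in\Phi}F_\phi$ satisfies $w(F,Y)\ge k(|F|-1)$. Our conflicts are the inclusion-minimal critical matchings of size at most $L+1$.

Given such sets $F_\phi$ and such a $Y$, put $Y_\phi=Y\cap V(F_\phi)$. For nonempty $\Psi\subseteq\Phi$, put $F_\Psi=\bigcup_{\phi\in\Psi}F_\phi$, and define the \emph{slack} and the \emph{overlap} by
\[
\eta(\Psi)=k(|F_\Psi|-1)-w(F_\Psi,Y),\qquad
\omega(\Psi)=\sum_{\phi\in\Psi}|Y_\phi|-\Bigl|\bigcup_{\phi\in\Psi}Y_\phi\Bigr|.
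\]
Then $\eta(\Phi)\le0$, while $\eta(\{\phi\})\ge0$ by Lemma~\ref{lem:seed}(ii). Repeated use of~\eqref{eq:split} gives
\begin{equation}\label{eq:slack}
\omega(\Psi)=k(|\Psi|-1)+\sum_{\phi\in\Psi}\eta(\{\phi\})-\eta(\Psi).
\end{equation}

\begin{claim}\label{claim:pairs}
If $\{\phi,\psi\}$ is critical, then $|\phi(V)\cap\psi(V)|\ge k+1$.
\end{claim}

\begin{poc}
Suppose not. By~\eqref{eq:slack}, both $(F_\phi,Y_\phi)$ and $(F_\psi,Y_\psi)$ are tight, and $Z=Y_\phi\cap Y_\psi$ is a $k$-word. If $Z$ had color $0$, it would belong to both edges of the matching. So it has a color $R\in\mathcal B$, and validity gives $\phi(R)=Z=\psi(R)$.

Put $U=\phi^{-1}(Y_\phi)$ and $U'=\psi^{-1}(Y_\psi)$. Since $Y$ has at most one letter in each coordinate, the supports of $U$ and $U'$ meet exactly in the support of $Z$. There both coincide with $R$. Hence $U\cup U'$ is a partial word and $U\cap U'=R$. This contradicts Lemma~\ref{lem:fold}, applied with $G=\phi^{-1}(F_\phi)$ and $G'=\psi^{-1}(F_\psi)$.
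\end{poc}

By Claim~\ref{claim:pairs}, every edge lies in $O(q^{\ell-k-1})=O(D/q)$ conflicts of size two. Now let $\Phi$ be a conflict of size $m\ge3$, and let $\Psi\subseteq\Phi$ have size $m'$, where $1\le m'<m$. By~\eqref{eq:slack},
\[
\omega(\Phi)-\omega(\Psi)\ge k(m-m')+\eta(\Psi).
\]
Add the embeddings of $\Phi\setminus\Psi$ to $\Psi$ one at a time. Each reuses at least as many letters as it adds to $\omega$. Together they thus use at most $(\ell-k)(m-m')-\eta(\Psi)$ letters outside $\bigcup_{\phi\in\Psi}\phi(V)$.

If $m'=1$, then $\eta(\Psi)\ge0$, so a given edge lies in $O(D^{m-1})$ conflicts of size $m$. If $m'\ge2$, then $\eta(\Psi)\ge1$ by the minimality of $\Phi$, so a given $\Psi$ lies in $O(D^{m-m'}/q)$ such conflicts.

Lemma~\ref{lem:matching} therefore applies with $g=L+1$ and $\varepsilon=1/(2\ell)$. By Claim~\ref{claim:coloring}, it gives a conflict-free matching $\mathcal M$ with $|\mathcal M|\ge(p_0-o(1))q^k/h$. The code $C=\bigcup_{\phi\in\mathcal M}\phi(W)$ has at least $(p_0\gamma(\Gamma)-o(1))q^k$ words.

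By Lemma~\ref{lem:seed}(iv), no $a$-obstruction of $C$ lies in a single copy of $W$. If one met several copies, these would form a critical matching of size at most $L+1$, and $\mathcal M$ would contain a conflict. So $C$ has no $a$-obstruction. Since $p_0\to1$ as $\delta\to0$, the theorem follows. \qed

\section{Proofs of Theorems~\ref{thm:main} and~\ref{thm:bounds}}\label{sec:values}

It remains to study $\gamma_a$. We begin with two small patterns and the corresponding local bounds.

\begin{prop}\label{prop:two-points}
If $\binom nk\ge L-1$, then $1-1/\gamma_a\ge\frac{L-1}{2\binom nk}$, with equality when $a\ge Lk$.
\end{prop}

\begin{proof}
The junction nodes of a coherent tree have distinct labels. Indeed, if two had the same label, then so would all junction nodes between them. Two neighbors of some point node would then have the same image.

Take two points, put them in a common junction for $L-1$ different labels, and let all other junctions be singletons. A coherent tree in this pattern has at most $L-1$ junction nodes, each of degree two. Its order is at most $L$, so the pattern is admissible. Now~\eqref{eq:saving} gives the inequality.

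If $a\ge Lk$, then every point $x$ of an $a$-admissible pattern satisfies
\begin{equation}\label{eq:degree}
\sum_S\bigl(|J_S(x)|-1\bigr)\le L-1.
\end{equation}
Otherwise there is a tree consisting of a node at $x$, some junction nodes adjacent to it, and $L$ leaves. This tree is coherent and has width at most $Lk$. Substituting~\eqref{eq:degree} and $1-1/t\le(t-1)/2$ into~\eqref{eq:saving} proves equality.
\end{proof}

\begin{prop}\label{prop:constant-weight}
If $n=k+(L+1)b$, then $1-1/\gamma_{k+b}\ge\frac{(L-1)A(n,2b+2,k)}{L\binom nk}$, with equality when $L=2$.
\end{prop}

\begin{proof}
Two $k$-sets satisfy $|S\triangle S'|\ge2b+2$ exactly when $|S\cup S'|>k+b$. Let $\mathcal A$ be a largest family in which all pairs have this property. Take $L$ points, put them all in one junction for each label in $\mathcal A$, and let the other junctions be singletons. A tree of width at most $k+b$ has at most one junction node, and hence order at most $L$. So the pattern is admissible, and~\eqref{eq:saving} gives the inequality.

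If $L=2$, then all junctions of an admissible pattern have size at most two. Two junctions of size two at the same point give a coherent tree of order three, so their labels satisfy $|S\cup S'|>k+b$. Each point thus contributes at most $A(n,2b+2,k)/2$ to the double sum in~\eqref{eq:saving}.
\end{proof}

The next bound uses whole trees. Its proof is a finite mass-transport argument.

\begin{prop}\label{prop:transport}
If $n=k+(L+1)b$, then $1-1/\gamma_{k+b}\le\frac{L-1}{L\binom{k+b}{b}}$.
\end{prop}

\begin{proof}
Let $\Gamma$ be $(k+b)$-admissible. A \emph{state} is a pair $(x,I)$, where $x$ is a point and $I\in\binom{[n]}{k+b}$. Put
\[
\sigma(x,I)=\sum_{S\in\binom Ik}\left(1-\frac1{|J_S(x)|}\right).
\]
By~\eqref{eq:saving}, the average of $\sigma$ over all states is $\binom{k+b}b(1-1/\gamma(\Gamma))$. We show that it is at most $1-1/L$.

A \emph{cluster} is a tree in $\Gamma$, together with a $(k+b)$-set $I_p$ for each point node $p$, such that
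\begin{enumerate}
\item the neighbors of a point node $p$ map onto the non-singleton junctions $J_S(x_p)$ with $S\subseteq I_p$;
\item the neighbors of a junction node map onto all points of its junction;
\item for each coordinate $j$, the nodes whose set or label contains $j$ form a subtree, possibly empty.
\end{enumerate}
We consider clusters up to isomorphism. By the third condition, the sets $I_p$ are distinct. A cluster $K$ of order $t_K$ therefore contains $t_K$ distinct states $(x_p,I_p)$. By the first two conditions,
\begin{equation}\label{eq:cluster}
\sum_p\sigma(x_p,I_p)=\sum_J(\deg_KJ-1)=t_K-1,
\end{equation}
where $J$ runs over the junction nodes of $K$.

Starting from any state, grow a random cluster in a fixed breadth-first order, adding the nodes required by the first two conditions. When a new point node is attached to a junction node with label $S$, its set consists of $S$ and $b$ coordinates chosen uniformly from those not yet used. After $i$ point nodes have been created, exactly $(L+1-i)b$ coordinates are unused. The process can thus continue until it finishes or has $L+1$ point nodes. The latter would give a coherent tree of order $L+1$ and width at most $k+b$. So the process always ends with a cluster of order at most $L$.

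Conversely, root a cluster $K$ at any of its states. By the third condition, the set of each other point node consists of the label of its parent and $b$ coordinates that occur at no earlier node. Hence exactly one sequence of choices produces $K$, and its probability is
\[
\pi_K=\prod_{i=1}^{t_K-1}\binom{(L+1-i)b}{b}^{-1}.
\]
This does not depend on the root. For each state, the values $\pi_K$ of the clusters containing it sum to one. The number of states is therefore $\sum_K\pi_Kt_K$. By~\eqref{eq:cluster}, the sum of $\sigma$ over all states is $\sum_K\pi_K(t_K-1)$. The result follows from $t_K\le L$.
\end{proof}

Finally, we describe the linear program. The gluing of tree neighborhoods used here is standard; compare Elek~\cite{Elek}.

\begin{prop}\label{prop:LP}
The number $1/\gamma_a$ is the optimum of a finite linear program with rational coefficients, which can be written down from $n,k,L,a$.
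\end{prop}

\begin{proof}
The \emph{type} of a node $u$ of a pattern is the isomorphism class of the rooted labelled tree of non-backtracking walks of length at most $2L$ from $u$. Let $\mathcal T$ be the finite set of rooted trees of depth at most $2L$, with alternating point nodes and labelled junction nodes, in which
\begin{itemize}
\item every point node of depth less than $2L$ has exactly one neighbor of each label;
\item every junction node has between $1$ and $L$ neighbors;
\item there is no coherent subtree of order $L+1$ and width at most $a$ whose leaves are point nodes.
\end{itemize}
A tree of order $L+1$ in a pattern has diameter at most $2L$, so it embeds in the type of the image of any of its nodes. Thus a pattern is admissible exactly when all its types lie in $\mathcal T$.

Let $uv$ be an edge at the root $u$ of $T\in\mathcal T$. Delete it, root the two components at $u$ and $v$, and truncate both at depth $2L-1$. The resulting ordered pair $(\mu,\nu)$ of rooted trees is the \emph{kind} of the edge. Let $e_{\mu\nu}(T)$ be the number of edges of this kind at the root. If an admissible pattern has $z_T$ nodes of type $T$, then counting its edges from both ends gives
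\begin{equation}\label{eq:LP}
\sum_{T\in\mathcal T}e_{\mu\nu}(T)z_T=\sum_{T\in\mathcal T}e_{\nu\mu}(T)z_T
\quad\text{for all }\mu,\nu,\qquad z_T\ge0 .
\end{equation}

Conversely, take a nonzero integer solution of~\eqref{eq:LP}. For each $T$, create $z_T$ copies of its root, each with $e_{\mu\nu}(T)$ half-edges of kind $(\mu,\nu)$. Match the half-edges of kind $(\mu,\nu)$ with those of kind $(\nu,\mu)$. Every point receives one junction of each label, so the result is a pattern.

We claim that, for $0\le i\le2L-1$, the non-backtracking walks that continue for at most $i$ steps beyond a half-edge of kind $(\mu,\nu)$ form the depth-$i$ truncation of $\nu$. This is clear for $i=0$. For the inductive step, observe that the other half-edges at the node reached prescribe exactly the branches of $\nu$, up to truncation. Hence every node has its intended type, and the pattern is admissible.

Now require that the variables of the types rooted at a point sum to $1$. Together with~\eqref{eq:LP}, this defines a rational polytope, and every rational point of it is a rescaled integer solution. So $1/\gamma_a$ is the minimum over this polytope of $\binom nk^{-1}\sum_Tz_T$, where the sum runs over the types rooted at a junction.
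\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:bounds}]
For every $b\ge1$, Fact~\ref{fact:obstruction} and Theorem~\ref{thm:lower} give
\[
\liminf_{q\to\infty}\frac{M_q(n,Lb,L)}{q^k}\ge\gamma_{k+b}.
\]
As $\binom nk\ge n>L$, Propositions~\ref{prop:two-points} and~\ref{prop:constant-weight} yield the lower bound in Theorem~\ref{thm:bounds}.

Let $b\ge L-1$. For $k\ge2$, Theorem~\ref{thm:upper} gives the matching upper bound. For $k=1$, it follows from~\eqref{eq:link} with $\rho=\varnothing$ and Proposition~\ref{prop:two-points}. Hence
\[
\lambda(k,b,L)=\gamma_{k+b}.
\]
Proposition~\ref{prop:LP} supplies the linear program, and Proposition~\ref{prop:transport} gives the upper bound in Theorem~\ref{thm:bounds}.

The formula for $L=2$ is Proposition~\ref{prop:constant-weight}. The condition $n\ge L^2k$ is equivalent to $k+b\ge Lk$, so the second formula is Proposition~\ref{prop:two-points}. Finally, the complements of the blocks of an $S(Lb,(L+1)b,n)$ are $k$-sets, and every $(k+b)$-set contains exactly one of them. Therefore
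\[
A(n,2b+2,k)\ge\frac{\binom n{k+b}}{\binom{n-k}b}=\frac{\binom nk}{\binom{k+b}b},
\]
and Propositions~\ref{prop:constant-weight} and~\ref{prop:transport} together give the third formula.
\end{proof}

\section{Proof of Theorem~\ref{thm:average}}\label{sec:average}

Take $a=n$. The lower bound follows from Fact~\ref{fact:obstruction}, Theorem~\ref{thm:lower}, and Proposition~\ref{prop:two-points}.

For the upper bound, let $C$ have no $n$-obstruction. Since $n\ge k+4L$, the assumptions~\eqref{eq:standing} hold. After deleting $O(q^{k-1})$ words, we may assume~\eqref{eq:clean}. If $k=1$, then~\eqref{eq:link} is the desired bound. Let $k\ge2$, and consider the pattern $\Gamma_C$ of Section~\ref{subsec:holes}.

Two distinct words $z,x$ lie together in at most one junction. Indeed, if they lay in two, they would share the $k$-word $Q$ of one of these junctions and a further letter $v$. With $Y=Q+v$, we would have
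\[
w(\{z,x\},Y)=k+1,\qquad n-|Y|\ge4L-1>\theta(3L-5).
\]
The flag $(z,Q)$ would then be defective, so its junction would be a singleton.

If~\eqref{eq:degree} failed at a word $z$, there would consequently be $L$ distinct other codewords, each sharing at least $k$ letters with $z$. Together with $z$ they would form an $n$-obstruction, with $Y=z$. So~\eqref{eq:degree} holds at every point of $\Gamma_C$. By~\eqref{eq:saving} and~\eqref{eq:code-pattern},
\[
|C|\le\gamma(\Gamma_C)\,q^k\le\left(1-\frac{L-1}{2\binom nk}\right)^{-1}q^k,
\]
which completes the proof. \qed

\section{Concluding remarks}\label{sec:conclusion}

For each list size $L$, Theorem~\ref{thm:main} determines the leading coefficient at every positive multiple of $L$ as radius, apart from the $L-2$ smallest. At those radii we have proved only the lower bound $\gamma_{k+b}>1$. Our upper bound does not reach them, because the proof of Lemma~\ref{lem:link} needs $b\ge L-1$.

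\begin{ques}
Does $\lambda(k,b,L)$ exist when $1\le b\le L-2$, and does it equal $\gamma_{k+b}$?
\end{ques}

Outside the three cases of Theorem~\ref{thm:main}, our description of $\lambda$ is a very large linear program. For fixed $L$ and $b\ge L-1$, R\"odl's theorem~\cite{Rodl} shows that the two bounds on $\lambda-1$ in Theorem~\ref{thm:bounds} are asymptotically equal as $k\to\infty$. An elementary formula for all parameters seems unlikely, since already for $L=2$ it would determine $A(k+3b,2b+2,k)$.

\begin{ques}
For $L\ge3$, can $\gamma_{k+b}$ be expressed in terms of packing numbers of set systems?
\end{ques}

\end{document}
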